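\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\boh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Let $\boh=(H_0,\dots,H_n)$ be the vector of the first $n+1$ Hermite functions. Over a lattice, the Gabor system of $\boh$ is a Riesz sequence exactly when the density is less than $n+1$. We study arbitrary separated sets and find a different threshold. Every separated set of upper Beurling density less than $(4n+7)/9$ yields a Riesz sequence. This constant is best possible when $3$ divides $n+1$, and is within $2/9$ of the best constant for every $n$. Equivalently, the critical density for interpolation in the polyanalytic Fock space of order $N$ is $4N/9+O(1)$. For the single window $H_n$ we show that density less than $1/(4\sqrt n+1)$ suffices. The proofs use Hankel determinants of Cauchy transforms, a count of zeros of polyanalytic functions that rests on the Thom conjecture, and complete intersections of polyanalytic theta functions.
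\end{abstract}

\title[Gabor Riesz sequences with Hermite functions]{Gabor Riesz Sequences with Hermite Functions beyond Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $\lambda=(\lambda_1,\lambda_2)\in\bR^2$ let $\pi_\lambda g(t)=e^{2\pi i\lambda_2t}g(t-\lambda_1)$, where $g$ may be vector-valued. The Gabor system $\cG(g,\Lambda)=\{\pi_\lambda g:\lambda\in\Lambda\}$ is a \emph{Riesz sequence} if
\[
\Big\|\sum_{\lambda\in\Lambda}c_\lambda\pi_\lambda g\Big\|_2^2\asymp\sum_{\lambda\in\Lambda}|c_\lambda|^2
\]
for all finitely supported $c$. This says that data placed at the points of $\Lambda$ can be recovered stably from the transmitted signal. The set $\Lambda$ must then be separated. We identify $\bR^2$ with $\bC$ and measure $\Lambda$ by its upper Beurling density
\[
D^+(\Lambda)=\limsup_{r\to\infty}\ \sup_{z\in\bC}\frac{\#(\Lambda\cap B(z,r))}{\pi r^2}.
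\]

For the Gaussian $H_0$, the work of Lyubarskii, Seip and Wallst\'en \cite{Lyu,Seip,SW} covers all separated sets: $\cG(H_0,\Lambda)$ is a Riesz sequence if and only if $D^+(\Lambda)<1$. Gr\"ochenig and Lyubarskii \cite{GL} turned to the vector $\boh=(H_0,\dots,H_n)$ of normalized Hermite functions. They proved that a lattice gives a frame for $L^2(\bR,\bC^{n+1})$ precisely when its density exceeds $n+1$. Abreu \cite{Abr} obtained the companion result.

\medskip
\noindent{\bf Theorem} \cite{Abr}. {\em For a lattice $\Lambda$, the system $\cG(\boh,\Lambda)$ is a Riesz sequence if and only if the density of $\Lambda$ is less than $n+1$.}
\medskip

He also identified the Riesz property with interpolation in the polyanalytic Fock space of order $n+1$. This space consists of the functions $\sum_{j\le n}\bar z^jF_j(z)$, with $F_j$ entire, that are square integrable against $e^{-\pi|z|^2}$.

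Both lattice theorems pass through the duality between a lattice and its adjoint, which removes the antiholomorphic coefficients from the problem. The recent progress on single Hermite functions \cite{FP,LST,Lem} also depends on the group structure. For a general set these tools are absent, and new obstructions appear: Belov and Mironov \cite{BM} showed that, among windows with continuous Zak transform, density characterizes frames only for Gaussians. To our knowledge, the only density condition known to make $\cG(\boh,\Lambda)$ a Riesz sequence for general $\Lambda$ was $D^+(\Lambda)<1$, which uses just the first coordinate of $\boh$.

Let $d_n$ be the supremum of all $d$ such that $\cG(\boh,\Lambda)$ is a Riesz sequence for \emph{every} separated set with $D^+(\Lambda)<d$. The results above give $1\le d_n\le n+1$. Our main theorem locates $d_n$.

\begin{thm}\label{main}
Let $\boh=(H_0,\dots,H_n)$.
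\begin{itemize}
\item[(i)] If $\Lambda$ is separated and
\[
D^+(\Lambda)<\frac{4n+7}{9},
\]
then $\cG(\boh,\Lambda)$ is a Riesz sequence in $L^2(\bR,\bC^{n+1})$.
\item[(ii)] For every $D>\frac13\big(n+2+\lceil\frac{n+1}3\rceil\big)$ there is a finite union $\Lambda$ of cosets of a square lattice, of density less than $D$, such that $\cG(\boh,\Lambda)$ is not a Riesz sequence.
\end{itemize}
Consequently
\[
d_n=\frac{4n+7}9\ \text{ if }3\mid n+1,\qquad\text{and}\qquad \frac{4n+7}9\le d_n\le\frac{4n+9}9\ \text{ for all }n.
\]
Moreover, $d_1=5/4$ and $d_3=9/4$.
\end{thm}

So the first values are $1,\frac54,\frac53,\frac94$. The lattice theorem does not extend to general sets for any $n\ge1$, but asymptotically four ninths of the lattice density remain available whatever the geometry of the set. We do not determine $d_n$ exactly when $n\ge4$ and $3\nmid n+1$.

For a single Hermite function, the condition $D^+(\Lambda)<1/(n+1)$ is sufficient by the theorem of Brekke and Seip \cite{BS}. It is the counterpart of the frame condition in \cite{GL}, and its order of magnitude can be improved.

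\begin{thm}\label{scalar}
Let $n\ge1$. If $\Lambda$ is separated and $D^+(\Lambda)<1/(4\sqrt n+1)$, then $\cG(H_n,\Lambda)$ is a Riesz sequence in $L^2(\bR)$.
\end{thm}

By duality, $H_n$ generates a frame over every lattice of covolume less than $1/(4\sqrt n+1)$. For comparison, \cite{FSZ} obtains the region $ab\le n^{-2/3-\eta}$ for rectangular lattices and large $n$. We do not claim that Theorem~\ref{scalar} is sharp.

The constant $4/9$ arises as follows. If the Riesz property fails, a limit of translates of $\Lambda$ carries a linear relation. The Cauchy transforms of this relation form a Hankel matrix, whose kernel is generated by a polynomial $P(z,w)$ of some degree $m$ in $w$. If $P$ has growth $\delta$ in $z$, the Hankel minors force the density $D$ of the relation to satisfy $D\ge m+(n+2-2m)\delta$. On the other hand, $P(z,\bar z)$ vanishes on the support of the relation, and this gives $D\le(4m+1)\delta$. The worst case is $m\approx n/3$, $\delta\approx1/3$.

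The second inequality comes from the work of Lundberg, Rosen and Zhang \cite{LRZ}. They bounded the number of zeros of polyanalytic polynomials by means of the Kronheimer--Mrowka theorem \cite{KM}, extending the bound of Khavinson and Neumann \cite{KN}. We carry this count over to entire coefficients. Our examples start from a rotationally symmetric configuration in the spirit of Rhie's gravitational lens \cite{Rhie}. The proof of Theorem~\ref{scalar} adapts the Wronskian argument of Frank and Weissenborn \cite{FW}. Wronskians of lattice translates were brought into Gabor analysis in \cite{FP} and developed in \cite{Lem}; here polynomial differential operators replace the translations.

Section~2 reduces the Riesz property to the absence of certain linear relations. Section~3 contains the complex analysis: the count of zeros and the facts on theta functions. Theorems~\ref{main} and~\ref{scalar} are proved in Section~4. The Appendix contains the proofs of two auxiliary results that follow known lines.

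\section{General Riesz sequences and null relations}

\subsection{Reduction to Fock space}

Let $J\subset\{0,1,\dots\}$ be finite and $\boh_J=(H_j)_{j\in J}$. A \emph{null relation of type $J$} on a nonempty separated set $\Gamma$ is a family of nonzero numbers $b_\gamma$ with $|b_\gamma|\le Ce^{-\pi|\gamma|^2/2}$ such that
\begin{equation}\label{null}
\sum_{\gamma\in\Gamma}b_\gamma(\xi-\pi\bar\gamma)^je^{\xi\gamma}=0\qquad(\xi\in\bC,\ j\in J).
\end{equation}
For $J=\{0,\dots,n\}$ this is equivalent to
\begin{equation}\label{nullvec}
\sum_{\gamma\in\Gamma}b_\gamma\bar\gamma^je^{\xi\gamma}=0\qquad(\xi\in\bC,\ 0\le j\le n).
\end{equation}

The next statement is a form of Beurling's method of weak limits; compare \cite{GOR}. It is proved in the Appendix.

\begin{prop}\label{weak}
{\rm(a)} If $\Lambda$ is separated and $\cG(\boh_J,\Lambda)$ is not a Riesz sequence, then some separated set $\Gamma$ with $D^+(\Gamma)\le D^+(\Lambda)$ carries a null relation of type $J$.

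{\rm(b)} If $\Gamma$ carries a null relation of type $J$, then $\cG(\boh_J,\overline\Gamma)$ is not a Riesz sequence, where $\overline\Gamma=\{\bar\gamma:\gamma\in\Gamma\}$.
\end{prop}

\subsection{Cauchy transforms}

Fix a separated set $\Gamma$. Write $B_t=B(0,t)$ and $\Gamma_t=\Gamma\cap B_t$, and let $\cM_r$ denote the mean over the circle $|z|=r$. Put
\begin{equation}\label{Nr}
N(r)=\int_1^r\#\Gamma_t\,\frac{dt}t,\qquad\text{so that}\quad N(r)\le\big(D^+(\Gamma)+o(1)\big)\frac{\pi r^2}2 .
\end{equation}
Let $\delta(z)=\min(1,\operatorname{dist}(z,\Gamma))$. We say that a meromorphic function, scalar or vector-valued, has \emph{weight $k$} if
\[
|f(z)|\le C(1+|z|)^C\delta(z)^{-C}e^{-k\pi|z|^2/2}
\]
for some $C$. Weights add under multiplication, and by Cauchy's estimates they are preserved under differentiation. Separation gives $\cM_r\log(1/\delta)=O(1)$. Hence
\begin{equation}\label{upper}
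\cM_r\log|f|\le-k\frac{\pi r^2}2+O(\log r)\qquad\text{if $f$ has weight $k$.}
\end{equation}
If $f\not\equiv0$ is scalar and its poles lie in $\Gamma$ and have order at most $\kappa$, then Jensen's formula gives
\begin{equation}\label{lower}
\cM_r\log|f|\ge-\kappa N(r)-O(\log r).
\end{equation}

\begin{lemma}\label{cauchy}
{\rm(a)} If $b$ is a null relation of type $\{0,\dots,n\}$, then the functions
\[
u_j(z)=\sum_{\gamma\in\Gamma}\frac{b_\gamma\bar\gamma^j}{z-\gamma},\qquad0\le j\le n,
\]
have weight $1$.

{\rm(b)} If $b$ is a null relation of type $\{n\}$, then the function
\[
u(z)=\sum_{\gamma\in\Gamma}b_\gamma\,(\partial_\zeta-\pi\bar\gamma)^n\frac1{z-\zeta}\Big|_{\zeta=\gamma}
\]
has weight $1$. Near $\gamma\in\Gamma$, with $t=z-\gamma$, the function $e^{\pi\bar\gamma t}u$ is the sum of a nonzero multiple of $t^{-n-1}$ and a holomorphic function.
\end{lemma}

\begin{proof}
We have
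\[
\frac{e^{\xi(\zeta-z)}-1}{\zeta-z}=\int_0^\xi e^{\eta(\zeta-z)}\,d\eta .
\]
By \eqref{nullvec} or \eqref{null}, the sums are therefore unchanged when the kernel $1/(z-\zeta)$ is replaced by $e^{\xi(\zeta-z)}/(z-\zeta)$. Choose $\xi=\pi\bar z$ and use
\[
|b_\gamma e^{\pi\bar z(\gamma-z)}|\le Ce^{-\pi|z|^2/2}e^{-\pi|z-\gamma|^2/2}.
\]
This gives the weights. The last assertion follows from the identity
$e^{\pi\bar\gamma t}(\partial_t+\pi\bar\gamma)^nt^{-1}=\partial_t^n(e^{\pi\bar\gamma t}/t)$.
\end{proof}

\section{Complex methods: polyanalytic zeros and theta functions}

\subsection{Real zeros}

Consider $P(z,w)=\sum_{j=0}^mp_j(z)w^j\not\equiv0$, with $m\ge1$ and entire coefficients. A \emph{real zero} of $P$ is a point $z$ with $P(z,\bar z)=0$. It is \emph{regular} if the real Jacobian of $z\mapsto P(z,\bar z)$ does not vanish there.

For polynomials we need the following form of the count of Lundberg, Rosen and Zhang \cite{LRZ}. We claim no novelty for it. A proof by their method is included in the Appendix.

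\begin{lemma}\label{LRZ}
Let $d>m\ge1$. A nonzero polynomial of degree at most $d$ in $z$ and at most $m$ in $w$ has at most $(4m+1)d-5m$ regular real zeros.
\end{lemma}

Let $\|P(z)\|$ be the Euclidean norm of $(p_0(z),\dots,p_m(z))$. We call $P$ \emph{primitive} if this norm never vanishes. In that case we put $\mu=\frac1{2\pi}\Delta\log\|P\|$ and
\[
T_P(r)=\cM_r\log\|P\|-\log\|P(0)\|=\int_0^r\mu(B_t)\frac{dt}t .
\]

\begin{prop}\label{zeros}
Let $P$ be primitive with $T_P(r)=O(r^2)$, and let $\Gamma$ be a separated set of real zeros of $P$. Then
\[
N(r)\le(4m+1)T_P(r)+o(r^2).
\]
\end{prop}

We shall approximate $P$ by a polynomial. The difficulty is that the zeros in $\Gamma$ need not be regular, or even isolated, and could be lost in the approximation. The next two lemmas deal with this. Throughout, $\iota(z,w)=(\bar w,\bar z)$.

\begin{lemma}\label{nonisolated}
For any $P\not\equiv0$ as above, the non-isolated real zeros lie on a real algebraic curve of degree at most $2m$.
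\end{lemma}

This is a variant of a classical fact; see \cite{Balk}.

\begin{proof}
Let $X$ be the union of those irreducible components of $\{P=0\}\subset\bC^2$ that contain a convergent sequence of distinct points $(z,\bar z)$. Every non-isolated real zero comes from $X$. No such component is a vertical line, and each is $\iota$-invariant by the identity principle. Thus $X$ meets every vertical line in at most $m$ points. By symmetry the same holds for horizontal lines.

The symmetric functions of the branches $w(z)$ of $X$ are meromorphic in $\bC$. So $X$ is the zero set of a primitive $P_0$, without multiple factors, of degree at most $m$ in $w$. For all but countably many $w$, the function $P_0(\cdot,w)$ has at most $m$ zeros, all simple. The mean of $\log|P_0(z,w)|$ over $w$, with respect to the spherical measure, is $\log\|P_0(z)\|+O(1)$. Hence $T_{P_0}(r)\le m\log r+O(1)$. Up to a zero-free factor, $P_0$ is therefore a polynomial of degree at most $m$ in $z$. Now take the real or the imaginary part of $P_0(z,\bar z)$.
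\end{proof}

Fix $s\in(0,1]$ such that distinct points of $\Gamma$ are at distance at least $3s$. Call a real zero $\gamma$ \emph{$\eta$-stable} if there is $\rho\in(0,s]$ such that
\[
P(z,w)\ne0\qquad\text{whenever}\quad|z-\gamma|=\rho,\quad|w-\bar z|\le\eta .
\]

\begin{lemma}\label{stable}
Under the hypotheses of Proposition~\ref{zeros}, for every $\eps>0$ there is $\eta\in(0,1)$ such that, for all large $t$, at most $\eps t^2$ points of $\Gamma_t$ fail to be $\eta$-stable.
\end{lemma}

\begin{proof}
The part of a real algebraic curve of degree at most $2m$ in $\overline{B_L}$ has length $O(L)$ and a bounded number of components. For $L\ge1$ it thus contains at most $C_0L$ points at mutual distance at least $3s$, where $C_0=C_0(m,s)$.

\emph{Claim.} Given $K,L\ge1$, there are $\eta\in(0,1)$ and $R$ with the following property. If $Q$ is primitive, of degree at most $m$ in $w$, and
\begin{equation}\label{good}
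T_Q(r)\le Kr^4\qquad(r=1,\dots,R),
\end{equation}
then every $3s$-separated set of real zeros of $Q$ in $B_L$ has at most $C_0L$ points that are not $\eta$-stable.

Suppose that $Q_k$ is a counterexample for $\eta=1/k$, $R=k$. Let $h_{k,r}$ be holomorphic in $B_r$, with real part equal to the Poisson integral of $\log\|Q_k\|$. Then $\|Q_ke^{-h_{k,r}}\|$ is at most $1$ in $B_r$ and at least $e^{-Kr^4}$ at the origin. Along a diagonal subsequence, $Q_ke^{-h_{k,r}}$ has a nonzero limit in $B_r$ for every integer $r$. By Hurwitz's theorem these limits differ by zero-free functions of $z$. By the Weierstrass theorem there is a single $Q_\infty$ with entire coefficients that agrees with each of them up to such a factor.

Passing to a further subsequence, $\lfloor C_0L\rfloor+1$ unstable zeros of $Q_k$ converge to $3s$-separated real zeros of $Q_\infty$. By Lemma~\ref{nonisolated} one of the limits is an isolated real zero. It is therefore $\eta_0$-stable for some $\eta_0>0$. For large $k$ the corresponding zero of $Q_k$ is then $\eta_0$-stable as well. This contradiction proves the claim.

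We apply the claim to the translates $P^a(z,w)=P(z+a,w+\bar a)$. Put $v=\log\|P\|$ and $\varphi(a)=\log\|P^a(0)\|$. Shifting the variable of a polynomial of degree $m$ by $\zeta$ changes the logarithm of its norm by $O(\log(2+|\zeta|))$. Hence
\[
|\varphi(a)-v(a)|\le C\log(2+|a|),\qquad 0\le T_{P^a}(r)\le(\varphi*\sigma_r-\varphi)(a)+C\log(2+r),
\]
where $\sigma_r$ is the uniform probability measure on $|z|=r$.

Let $0\le\chi\le1$ equal $1$ on $B_{2t}$, vanish outside $B_{3t}$, and have second derivatives $O(t^{-2})$. For $1\le r\le t$,
\[
\int\chi\,(v*\sigma_r-v)\le\frac{\pi r^2}2\mu(B_{4t})\le Cr^2t^2,\qquad
\Big|\int(\chi*\sigma_r-\chi)(\varphi-v)\Big|\le Cr^2\log t .
\]
Thus the integral of $T_{P^a}(r)$ over $a\in B_{2t}$ is at most $Cr^2t^2$. For $t\ge R$, the set of $a\in B_{2t}$ for which $P^a$ violates \eqref{good} consequently has area at most $Ct^2/K$. Here $C$ does not depend on $K$, $L$ or $R$.

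Let $U$ be the number of points of $\Gamma_t$ that are not $\eta$-stable. Count them in the discs $B(a,L)$ and integrate over $a\in B_{2t}$. For $t\ge\max(R,L)$ this gives
\[
\pi L^2U\le4\pi t^2C_0L+CL^2t^2/K .
\]
It remains to take $K$ and $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zeros}]
Fix $\eps\in(0,1)$ and take $\eta$ from Lemma~\ref{stable}. Let $t$ be large and $t'=(1+\eps)t$.

\emph{Step 1: polynomial approximation.} Let $q=\sum\xi_jp_j$, with $\xi$ uniformly distributed on the unit sphere of $\bC^{m+1}$. The expectation of $\log|q(z)|$ is $\log\|P(z)\|$ plus a constant, so the expected number of zeros of $q$ in $B_{t'}$ is $\mu(B_{t'})$. The expectation of $\|P(z)\|/|q(z)|$ is a finite constant. By Markov's inequality we may fix $\xi$ such that $q$ has at most $(1+\eps)\mu(B_{t'})$ zeros in $B_{t'}$ and
\[
\cM_{t'}\big(\|P\|/|q|\big)\le C_\eps .
\]
In particular $q$ has no zeros on the circle. Let $q_0$ be the monic polynomial with the same zeros as $q$ in $B_{t'}$.

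Coefficientwise, write $P/q=R+F$ in $B_{t'}$, where $R$ is the sum of the principal parts and $F$ is the Cauchy integral of $P/q$ over the circle. The $k$-th Taylor coefficient of $F$ has norm at most $C_\eps t'^{-k}$. Let $F_0$ be the Taylor polynomial of $F$ of degree $\lfloor\eps t^2\rfloor$. Then $\widehat P=q_0(R+F_0)$ is a polynomial whose degree in $z$ is at most
\[
d=\big\lfloor(1+\eps)\mu(B_{t'})+\eps t^2\big\rfloor .
\]
The factor $q/q_0$ is zero-free in $B_{t'}$. Since $|q|\le\|P\|$, there is $c=c(\eps)>0$ with
\[
\big\|(q/q_0)\widehat P(z)-P(z)\big\|\le e^{-ct^2}\|P(z)\|\qquad(|z|\le t+1).
\]

If $f,g$ are polynomials of degree at most $m$ and $\|f-g\|\le\theta\|f\|$ with $\theta<1/2$, then each root of one is within chordal distance $C\theta^{1/m}$ of a root of the other on the Riemann sphere. (Factor the second into linear forms and evaluate it at the root of the first.) So there is $\eta_t\to0$ with the following property. For $|z|\le t+1$, every root $w$ of $P(z,\cdot)$ with $|w|\le t+2$ is within $\eta_t$ of a root of $\widehat P(z,\cdot)$, and conversely.

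\emph{Step 2: a stable zero survives on average.} Let $Y$ be the normalization of the reduced curve $\{\widehat P=0\}\subset\bC^2$, and let $\Phi=w-\bar z$ on $Y$. Let $\gamma\in\Gamma_t$ be $\eta$-stable, with radius $\rho$. By Step~1 there is $y_0\in Y$ over $\gamma$ with $|\Phi(y_0)|\le\eta_t$, and $|\Phi|>\eta/2$ over the circle $|z-\gamma|=\rho$. The set
\[
\Omega_\gamma=\{y\in Y:\ |z-\gamma|<\rho,\ |\Phi(y)-\Phi(y_0)|<\eta/4\}
\]
is therefore relatively compact, and $|\Phi-\Phi(y_0)|=\eta/4$ on its boundary.

For all but finitely many $\theta\in[0,\pi)$, the holomorphic function $G=e^{-i\theta}w+e^{i\theta}z$ is nonconstant on the component of $y_0$. It satisfies $\operatorname{Im}G=\operatorname{Im}(e^{-i\theta}\Phi)$. Lift the two rays $G(y_0)\pm[0,\infty)$, starting at $y_0$. Since $G$ is bounded on $\Omega_\gamma$, both lifts reach $\partial\Omega_\gamma$, and they have only $y_0$ in common. Along each of them $e^{-i\theta}(\Phi-\Phi(y_0))$ is real and runs from $0$ to $\eta/4$ or to $-\eta/4$.

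Hence, for $0<r<\eta/4$, the two values $\Phi(y_0)\pm re^{i\theta}$ together have at least two preimages in $\Omega_\gamma$. Integration in polar coordinates gives
\[
\int_{|\tau|<\eta/4+\eta_t}\#\{y\in\Omega_\gamma:\Phi(y)=\tau\}\,dm_\tau\ge\pi(\eta/4)^2,
\]
where $dm$ is planar Lebesgue measure.

\emph{Step 3: counting.} Let $p$ be the square-free part of $\widehat P$. By Sard's theorem, for almost every $\tau$ the solutions of $\Phi=\tau$ correspond to distinct regular real zeros of $p(z,w+\tau)$. By Lemma~\ref{LRZ} there are at most $(4m+1)d$ of them. The sets $\Omega_\gamma$ are disjoint, so $\Gamma_t$ has at most $(1+4\eta_t/\eta)^2(4m+1)d$ stable points. With Lemma~\ref{stable} and $\mu(B_t)=O(t^2)$ we obtain, for all large $t$,
\[
\#\Gamma_t\le(4m+1)\mu(B_{(1+\eps)t})+C\eps t^2,
\]
where $C$ is independent of $\eps$. Integrate against $dt/t$ and use $T_P((1+\eps)r)\le T_P(r)+C\eps r^2$. As $\eps$ is arbitrary, the proposition follows.
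\end{proof}

\subsection{Polyanalytic theta functions}

For $\omega=\omega_1+i\omega_2\in\bZ[i]$ let
\[
e_\omega(z)=(-1)^{\omega_1+\omega_2+\omega_1\omega_2}e^{\pi\bar\omega z+\pi|\omega|^2/2}.
\]
These factors satisfy $e_{\omega+\omega'}(z)=e_\omega(z+\omega')e_{\omega'}(z)$. For an integer $A\ge1$, let $\Theta(A,k)$ be the space of functions $P(z,w)$, entire in $z$ and polynomial of degree at most $k$ in $w$, such that
\[
P(z+\omega,w+\bar\omega)=e_\omega(z)^AP(z,w)\qquad(\omega\in\bZ[i]).
\]
We set $\Theta(A,-1)=\{0\}$. Clearly $\Theta(A,k)\Theta(A',k')\subset\Theta(A+A',k+k')$. Let $\cV(d,k)$ be the space of polynomials of total degree at most $d$ and of degree at most $k$ in $w$.

\begin{lemma}\label{theta}
{\rm(a)} $\dim\Theta(A,k)=(k+1)A$.

{\rm(b)} There are linear maps $E_\eps:\cV(d,k)\to\Theta(d+2,k)$ such that, as $\eps\to0^+$, $(E_\eps p)(\eps z,\eps w)\to p(z,w)$ locally uniformly for every $p$.

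{\rm(c)} Let $S$ be a finite set whose points are distinct modulo $\bZ[i]$. Suppose that the functionals $P\mapsto P(z,\bar z)$, $z\in S$, are linearly dependent on $\Theta(A,n)$. Then, for some nonempty $S_0\subset S$, the set $\sqrt A\,(S_0+\bZ[i])$ carries a null relation of type $\{0,\dots,n\}$. Its density is at most $\#S/A$.
\end{lemma}

\begin{proof}
(a) The space $\Theta(A,0)$ is the classical space of theta functions of degree $A$, and has dimension $A$. The coefficient of $w^k$ of an element of $\Theta(A,k)$ lies in $\Theta(A,0)$. The operator $\nabla=\partial_z-\pi Aw$ maps $\Theta(A,k)$ into $\Theta(A,k+1)$. Hence $\Theta(A,k)=\bigoplus_{j\le k}\nabla^j\Theta(A,0)$.

(b) By the Riemann--Roch theorem, the elements of $\Theta(d+2,0)$ realize all jets of order $d$ at the origin. Use the decomposition in (a) to match the coefficients of $w^k,w^{k-1},\dots,1$ in turn. This gives a linear map $E:\cV(d,k)\to\Theta(d+2,k)$ such that $Ep-p$ is divisible by $z^{d+1}$. Put $E_\eps p=E\big(p(\cdot/\eps,\cdot/\eps)\big)$. The coefficients of $p(\cdot/\eps,\cdot/\eps)$ are $O(\eps^{-d})$, so $(E_\eps p)(\eps z,\eps w)-p(z,w)=O(\eps)$.

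(c) Let $\sum_{z\in S_0}\alpha_zP(z,\bar z)=0$ on $\Theta(A,n)$, with all $\alpha_z\ne0$. Apply this to
\[
P(z,w)=\sum_\omega e_\omega(z)^{-A}(w+\bar\omega)^je^{\xi\sqrt A(z+\omega)}\in\Theta(A,n),\qquad j\le n.
\]
We obtain \eqref{nullvec} with $\gamma=\sqrt A(z+\omega)$ and $b_\gamma=\alpha_ze_\omega(z)^{-A}$. Finally, $|e_\omega(z)|^{-A}=e^{\pi A|z|^2/2}e^{-\pi|\gamma|^2/2}$.
\end{proof}

\section{Riesz sequences with Hermite functions}

\subsection{The vector window: sufficiency}

We prove slightly more than Theorem~\ref{main}(i).

\begin{prop}\label{suff}
If $\Gamma$ carries a null relation of type $\{0,\dots,n\}$, then
\[
D^+(\Gamma)\ge\beta_n:=\min\Big\{\frac{m(4m+1)}{6m-n-1}:\ m\in\bZ,\ \frac{n+1}6<m\le\frac{n+2}2\Big\}.
\]
\end{prop}

\begin{proof}
Let $\cK$ be the field of meromorphic functions on $\bC$, and let $u_0,\dots,u_n$ be as in Lemma~\ref{cauchy}(a). Define a $\cK$-linear functional $\ell$ on the polynomials in $w$ of degree at most $n$ by $\ell(w^j)=u_j$. Let $m$ be the least integer for which some nonzero $P\in\cK[w]$ of degree at most $m$ satisfies
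\begin{equation}\label{apolar}
\ell(w^iP)=0\qquad(0\le i\le n-m).
\end{equation}
Since $u_0\ne0$, we have $m\ge1$. Counting equations gives $m\le\lfloor n/2\rfloor+1$. Put $k=n+2-2m\ge0$. After multiplication by a meromorphic function, we may assume that $P$ is primitive.

Consider the $m\times(m+k)$ Hankel matrix
\[
\mathsf H=(u_{i+j})_{0\le i\le m-1,\ 0\le j\le n-m+1}.
\]
By the minimality of $m$ its rows are independent over $\cK$. Let $\mathsf D\not\equiv0$ be the vector of its $m\times m$ minors. It has weight $m$. At $\gamma\in\Gamma$ the matrix $\mathsf H$ has a simple pole with residue $(b_\gamma\bar\gamma^{i+j})$, which has rank one. Therefore \emph{the poles of $\mathsf D$ are simple}.

If $k=0$, then $\mathsf D$ is a scalar. Now \eqref{Nr}, \eqref{upper} and \eqref{lower} give $D^+(\Gamma)\ge m$. This is the asserted bound, because $6m-n-1=4m+1$ in this case.

Let $k\ge1$. The kernel of $\mathsf H$ has dimension $k$. By \eqref{apolar} it is spanned by the coefficient vectors of $P,wP,\dots,w^{k-1}P$. Let $\tau(P)$ be the vector of the $k\times k$ minors of the matrix formed by these vectors. The Pl\"ucker coordinates of a subspace and of its annihilator are proportional, up to order and signs. So, up to order and signs,
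\[
\mathsf D=\phi\,\tau(P)\qquad\text{for some }\phi\in\cK\setminus\{0\}.
\]
The map $\tau$ is homogeneous of degree $k$ and vanishes only at the zero polynomial. Hence $|\tau(P(z))|\asymp\|P(z)\|^k$. As $P$ is primitive, $\phi$ has only simple poles, all in $\Gamma$. Applying \eqref{upper} to $\mathsf D$ and \eqref{lower} to $\phi$, we get
\begin{equation}\label{hankel}
kT_P(r)+m\frac{\pi r^2}2\le N(r)+O(\log r).
\end{equation}
In particular $T_P(r)=O(r^2)$.

Since $k\ge1$, we have $m\le n$, so \eqref{apolar} includes the equation $\ell(P)=0$. The residue of $\ell(P)$ at $\gamma$ is $b_\gamma P(\gamma,\bar\gamma)$. Thus every point of $\Gamma$ is a real zero of $P$. Proposition~\ref{zeros} and \eqref{hankel} yield
\[
m\frac{\pi r^2}2\le\Big(1-\frac k{4m+1}\Big)N(r)+o(r^2).
\]
It follows that $4m+1-k=6m-n-1$ is positive. The bound now follows from \eqref{Nr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
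With $e=3m-n-1\in\bZ$,
\[
\frac{m(4m+1)}{6m-n-1}-\frac{4n+7}9=\frac{e(4e-3)}{9(6m-n-1)}\ge0 .
\]
Propositions~\ref{weak}(a) and~\ref{suff} therefore show that $d_n\ge\beta_n\ge(4n+7)/9$.
\end{proof}

\subsection{The vector window: sharpness}

\begin{prop}\label{sharp}
Let $m\ge1$ and $\nu\ge2$ be integers, and put $m'=n+2-m$ and $K=m'+\nu m$. Assume that $m'\ge m$ and $K\le4m+1$. Then, for every $D>K/(\nu+1)$, some finite union of cosets of a square lattice, of density less than $D$, carries a null relation of type $\{0,\dots,n\}$.
\end{prop}

We construct two polynomials with many common real zeros. We then show that almost all of these zeros can be kept when the polynomials are replaced by theta functions.

\begin{proof}
Let $M$ be a large odd integer. All constants written $O(1)$ are independent of $M$. We abbreviate $x=zw$.

\emph{Step 1: a symmetric model.} Let $a(x)$ and $b(x)$ be monic of degree $m$, with simple roots in $(0,1)$ and in $(1,\infty)$ respectively. Put
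\[
p(z,w)=a(x)+z^Mb(x),\qquad\psi(x)=x^Mb(x)^2-a(x)^2 .
\]
For large $M$, the function $\psi$ is positive at the $m$ roots of $a$ and negative at fixed points of $(0,1)$ before, between and after them. It is negative at the $m$ roots of $b$ and positive at fixed points of $(1,\infty)$ before, between and after them. So $\psi$ has at least $4m+1$ sign changes on $(0,\infty)$. It has at most $4m+2$ monomials, so by Descartes' rule its positive roots are simple.

Choose $K$ of these roots, $x_1<\dots<x_K$. For each $j$ choose $z_j$ with $z_j^M=-a(x_j)/b(x_j)$, so that $|z_j|^2=x_j$. The set
\[
S=\{z_j\zeta:\ 1\le j\le K,\ \zeta^M=1\}
\]
consists of $KM$ real zeros of $p$. They are regular. Indeed, the modulus of $z^Mb(|z|^2)/a(|z|^2)$ is radial with nonzero derivative at these points, while its argument has angular derivative $M$.

Since $a$ and $b$ are coprime and $m'\ge m$, induction on $\kappa\ge0$ shows the following.
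\begin{equation}\label{onto}
\parbox{0.85\textwidth}{The sums $\sum_{i=0}^\kappa g_i(-a)^ib^{\kappa-i}$ with $\deg g_i\le m'$ exhaust the polynomials of degree at most $m'+\kappa m$.}
\end{equation}
Use this with $\kappa=\nu$ to write $R(x):=\prod_j(x-x_j)=\sum_{i\le\nu}q_i(-a)^ib^{\nu-i}$, and put
\[
q(z,w)=\sum_{i=0}^\nu z^{iM}q_i(x).
\]
On the curve $\{p=0\}$ we have $q=R(x)/b(x)^\nu$. Near the points $(z,\bar z)$, $z\in S$, the function $x$ is a local coordinate on this curve. So $q$ vanishes at these points, and $dp\wedge dq\ne0$ there. The same formula shows that, for generic $z_*$,
\begin{equation}\label{coprime}
p(z_*,\cdot)\text{ has degree $m$ and has no root in common with }q(z_*,\cdot).
\end{equation}
We regard $(p,q)$ as a point of $\cV=\cV(M+2m,m)\times\cV(\nu M+2m',m')$.

\emph{Step 2: the model is almost unobstructed.} For $(p',q')\in\cV$ near $(p,q)$, each point of $S$ moves to a regular real zero $z'$ of $p'$. Let $\Xi(p',q')\in\bC^S$ be the vector of the values $q'(z',\overline{z'})$. Then $\Xi(p,q)=0$. We claim that the range of the real differential $d\Xi$ at $(p,q)$ contains a complex subspace of codimension $O(1)$.

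At the point $z=z_j\zeta$ the differential has the form
\[
d\Xi(\dot p,\dot q)=\dot q+\alpha_j\dot p+\beta'_j\overline{\dot p},
\]
with all functions evaluated at $(z,\bar z)$. By rotational symmetry, $\alpha_j$ and $\beta'_j$ do not depend on $\zeta$. Moreover $\beta'_j\ne0$, since otherwise $dq$ would be a complex multiple of $dp$ at that point.

Fix an integer $l$ with $1\le l<M/2$. Let $f$ and $f^*$ be polynomials of degree at most $m-2$, and let $\overline{f^*}$ denote the polynomial with conjugate coefficients. Take
\[
\dot p=z^lf(x)+z^{M-l}\,\overline{f^*}(x),\qquad
\dot q=\sum_{i<\nu}z^{iM}\big(z^lg_i(x)+z^{M-l}\tilde g_i(x)\big),
\]
with $\deg g_i,\deg\tilde g_i\le m'$. By \eqref{onto}, on $S$ we have $\dot q=b^{1-\nu}(z^lg+z^{M-l}\tilde g)$, where $g$ and $\tilde g$ are arbitrary polynomials of degree at most $K-m$. Writing $b_j=b(x_j)$, we find
\[
d\Xi(\dot p,\dot q)(z_j\zeta)=z_j^l\,y_j\,\zeta^l+z_j^{M-l}\,\overline{y_j'}\,\zeta^{-l},
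\]
where
\begin{align*}
y_j&=b_j^{1-\nu}g(x_j)+\alpha_jf(x_j)+\beta'_j\,\bar z_j^{\,M}x_j^{-l}f^*(x_j),\\
y_j'&=b_j^{1-\nu}\overline{\tilde g(x_j)}+\overline{\alpha_j}f^*(x_j)+\overline{\beta'_j}\,\bar z_j^{\,-M}x_j^{l}f(x_j).
\end{align*}

The vectors $(b_j^{1-\nu}g(x_j))_j$ fill the common kernel of the $m-1$ functionals
\[
y\mapsto\sum_j\frac{b_j^{\nu-1}x_j^i}{R'(x_j)}\,y_j,\qquad0\le i\le m-2 .
\]
So $(y,y')$ can be prescribed arbitrarily, provided that these functionals of $y$ and $y'$ can be prescribed by the choice of $(f,f^*)$. For $m=1$ there is nothing to check. For $m\ge2$ the condition is
\[
\Delta(l):=\det\begin{pmatrix}\mathsf A&\mathsf B(l)\\ \mathsf B'(l)&\mathsf A'\end{pmatrix}\ne0 .
\]
The blocks have size $m-1$, the matrices $\mathsf A$ and $\mathsf A'$ do not depend on $l$, and
\[
\mathsf B(l)_{ii'}=\sum_j\kappa_jx_j^{i+i'-l},\qquad\mathsf B'(l)_{ii'}=\sum_j\kappa_j'x_j^{i+i'+l},
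\]
with nonzero $\kappa_j,\kappa_j'$ independent of $l$.

Each term of the determinant contains equally many entries of $\mathsf B$ and of $\mathsf B'$. By the Laplace and Cauchy--Binet expansions,
\[
\Delta(l)=\sum_{\#I=\#I'\le m-1}c_{I,I'}\Big(\prod_{j\in I}x_j\Big/\prod_{j\in I'}x_j\Big)^l .
\]
Because $K\ge2m$, the largest base occurs exactly once: for $I$ the $m-1$ largest indices and $I'$ the $m-1$ smallest. Its coefficient is, up to sign, a product of numbers $\kappa_j$, $\kappa'_j$ and of two squared Vandermonde determinants, so it is nonzero. Thus $\Delta$ is a nontrivial combination of at most $4^K$ real exponentials in $l$. It therefore has fewer than $4^K$ real zeros.

For all but $O(1)$ values of $l$, the range of $d\Xi$ thus contains every vector that involves only the characters $\zeta^{l}$ and $\zeta^{-l}$. This proves the claim. Consequently there is $S'\subset S$ with $\#S'=KM-O(1)$ such that the components of $\Xi$ indexed by $S'$ form a submersion at $(p,q)$.

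\emph{Step 3: passage to theta functions.} Keep $M$ fixed, and put $A_1=M+2m+2$ and $A_2=\nu M+2m'+2$. Define $\Xi_\eps$ in the same way as $\Xi$, with $(E_\eps p')(\eps z,\eps w)$ and $(E_\eps q')(\eps z,\eps w)$ in place of $p'$ and $q'$. By Lemma~\ref{theta}(b) and the implicit function theorem, $\Xi_\eps\to\Xi$ in $C^1$ near $(p,q)$. For small $\eps$, the components of $\Xi_\eps$ indexed by $S'$ therefore vanish at some point $(p_\eps,q_\eps)$, and we may arrange that $(p_\eps,q_\eps)\to(p,q)$.

We obtain $P=E_\eps p_\eps\in\Theta(A_1,m)$ and $Q=E_\eps q_\eps\in\Theta(A_2,m')$ with $KM-O(1)$ common real zeros. These zeros are close to the origin, hence distinct modulo $\bZ[i]$. Property \eqref{coprime} is open. So $P$ has degree exactly $m$ in $w$ and is coprime to $Q$ in $\cK[w]$.

\emph{Step 4: a dimension count.} For $A>A_2$, every element of the subspace
\[
P\cdot\Theta(A-A_1,m'-2)+Q\cdot\Theta(A-A_2,m-2)\subset\Theta(A,n)
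\]
vanishes at these common real zeros. The sum is direct, because $P$ cannot divide a nonzero polynomial of degree at most $m-2$ in $w$. By Lemma~\ref{theta}(a), and since $n+1=m+m'-1$, its codimension is
\[
A+(m'-1)A_1+(m-1)A_2=A+(K-\nu-1)M+O(1).
\]
Take $A=(\nu+1)M-C$ with a sufficiently large integer $C$ independent of $M$. The codimension is then smaller than the number of zeros, so the evaluations at the zeros are dependent on $\Theta(A,n)$. Lemma~\ref{theta}(c) gives a null relation on a set of density at most $KM/A$. This quantity tends to $K/(\nu+1)$ as $M\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Take $\nu=2$ and $m=\lceil(n+1)/3\rceil$. Then $m'\ge m$ and $K=n+2+m\le4m+1$. Propositions~\ref{sharp} and~\ref{weak}(b) give (ii). The bound $(n+2+m)/3$ is at most $(4n+9)/9$, and equals $(4n+7)/9$ when $3\mid n+1$.

For $n=1$ and $n=3$ take instead $\nu=3$, with $m=1$ and $m=2$ respectively. Then $K=5$ and $K=9$, so $d_1\le5/4$ and $d_3\le9/4$. These numbers are $\beta_1$ and $\beta_3$.
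\end{proof}

\subsection{A single Hermite function}

\begin{proof}[Proof of Theorem~\ref{scalar}]
By Proposition~\ref{weak}(a) it suffices to bound $D^+(\Gamma)$ from below when $\Gamma$ carries a null relation of type $\{n\}$. Let $u$ be as in Lemma~\ref{cauchy}(b), and let $k=\lceil\sqrt n\,\rceil\le n$.

A nonzero rational function cannot have weight $1$, so $u$ has infinitely many poles. It therefore satisfies no nontrivial linear differential equation with polynomial coefficients. Hence the $k^2$ functions $z^iu^{(j)}$, $0\le i,j<k$, are linearly independent. Their Wronskian $W$ is not identically zero, and it has weight $k^2$.

Fix $\gamma\in\Gamma$ and put $t=z-\gamma$. The span of these functions, multiplied by $e^{\pi\bar\gamma t}$, is the span of the functions $t^i\partial_t^j(e^{\pi\bar\gamma t}u)$. By Lemma~\ref{cauchy}(b), the principal part of such a function is a nonzero multiple of $t^{i-j-n-1}$. Only $r=2k-1$ different exponents occur.

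We can thus choose a basis with $r$ elements of orders $-n-k,\dots,k-n-2$, and $k^2-r$ holomorphic elements of orders at least $0,1,\dots,k^2-r-1$. The order of $W$ at $\gamma$ is at least
\[
-r(n+k)+\binom r2+\binom{k^2-r}2-\binom{k^2}2=-(2k-1)(k^2+n+1-k).
\]
Now \eqref{Nr}, \eqref{upper} and \eqref{lower} give
\[
\frac1{D^+(\Gamma)}\le(2k-1)\Big(1+\frac{n+1-k}{k^2}\Big)\le2k-1+\frac{2n}k\le4\sqrt n+1 .\qedhere
\]
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{weak}]
Let $F$ be the Bargmann transform of $f$. By \cite[Section~3.1]{GL},
\[
\langle f,\pi_{\bar z}H_j\rangle=\vartheta(z)(\pi^jj!)^{-1/2}e^{-\pi|z|^2/2}\big((\partial-\pi\bar z)^jF\big)(z),
\]
where $|\vartheta(z)|=1$ and $\vartheta$ does not depend on $f$ or $j$. Apply this to the normalized reproducing kernels $F(z)=e^{\pi\bar az-\pi|a|^2/2}$, and integrate over $a$. It follows that, for separated $\Lambda$, the system $\cG(\boh_J,\overline\Lambda)$ is a Riesz sequence if and only if the operator $T=(T_j)_{j\in J}$,
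\[
T_jc(a)=\sum_{\lambda\in\Lambda}c_\lambda(\bar a-\bar\lambda)^je^{\pi\bar a\lambda-\pi|a|^2/2-\pi|\lambda|^2/2},
\]
is bounded below from $\ell^2$ to $L^2(\bC)$. It is bounded above by Schur's test. Conjugation does not change the density. Null relations are the bounded solutions $c\ne0$ of $Tc=0$, restricted to their support, with $b_\lambda=c_\lambda e^{-\pi|\lambda|^2/2}$.

The kernel of $T_j$ has modulus $|a-\lambda|^je^{-\pi|a-\lambda|^2/2}$. For $\omega=e^{-\eta|\cdot-z|}$ with $0<\eta\le1$ and bounded $c$, this gives
\begin{equation}\label{comm}
|T(\omega c)(a)-\omega(a)Tc(a)|\le C\eta\sum_\lambda e^{-|a-\lambda|}\omega(\lambda)|c_\lambda| .
\end{equation}
If $Tc=0$ with $c\ne0$ bounded, then $\|T(\omega c)\|_2\le C\eta\|\omega c\|_2$. Letting $\eta\to0$ proves (b).

For (a), suppose first that $\|c\|_\infty\le C\|Tc\|_\infty$ for all bounded $c$. Apply this to $\omega c$. By \eqref{comm}, for a small fixed $\eta$ we get $\|\omega c\|_\infty\le C\|\omega Tc\|_\infty$, uniformly in $z$. Since $e^{\pi|a|^2/2}T_jc(a)$ is entire in $\bar a$, we have $|Tc(a)|^2\le C\int_{B(a,1)}|Tc|^2$. Taking $z=\lambda$ gives
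\[
|c_\lambda|^2\le C\int e^{-2\eta|a-\lambda|}|Tc(a)|^2\,dm_a .
\]
Summing over $\lambda$ shows that $T$ is bounded below on $\ell^2$.

So if the Riesz property fails, there are $c^{(k)}$ with $\|c^{(k)}\|_\infty=1$ and $\|Tc^{(k)}\|_\infty\to0$. Choose $\lambda_k$ with $|c^{(k)}_{\lambda_k}|\ge1/2$. Translating $a$ and $\lambda$ by $\lambda_k$ multiplies the kernel by a unimodular function of $a$ and a unimodular function of $\lambda$. Absorb the latter into $c^{(k)}$. Along a subsequence, the translated sets and coefficients converge locally. The limit is a separated set of upper density at most $D^+(\Lambda)$, carrying a bounded solution of $Tc=0$ with $|c_0|\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LRZ}]
We use the theorem of Kronheimer and Mrowka \cite{KM}: a smoothly embedded, closed, connected, oriented surface of degree $e\ge1$ in $\bC\bP^2$ has genus at least $(e-1)(e-2)/2$.

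The involution $\iota$ extends to $\bP^1\times\bP^1$, with fixed set the sphere $\Sigma=\{w=\bar z\}$. Regular zeros persist under perturbation, so we may take the polynomial $p$ to be generic of bidegree $(d,m)$. Then $X=\{p=0\}$ is smooth and connected, of genus $(d-1)(m-1)$. By parametric transversality we may also assume that $X$ is transverse to $\Sigma$, and transverse to $\iota X$ off $\Sigma$. For the second condition one uses that $p(y)$ and $p(\iota y)$ can be varied independently when $y\notin\Sigma$.

At a point of $\Sigma$, a complex line that is transverse to $\Sigma$ is not $\iota$-invariant. Hence $X$ and $\iota X$ are transverse everywhere. The curve $\iota X$ is algebraic of bidegree $(m,d)$, so the two curves meet in $d^2+m^2$ points. Let $Z$ of these lie on $\Sigma$.

Consider the quotient map
\[
\Pi:\bP^1\times\bP^1\to\operatorname{Sym}^2\bP^1=\bC\bP^2,\qquad\Pi(z,w)=\{z,\bar w\}.
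\]
It is a local diffeomorphism off $\Sigma$. On $\Sigma$ the kernel of its differential is $iT\Sigma$, which meets the tangent line of $X$ trivially. So $\Pi|_X$ is an immersion. It has $(d^2+m^2-Z)/2$ transverse double points, one for each pair $\{y,\iota y\}\subset(X\cap\iota X)\setminus\Sigma$.

The preimage of a line $\{\{z_0,\cdot\}\}$ is $\{z=z_0\}\cup\{\bar w=z_0\}$. For generic $z_0$, the curve $X$ meets the first part in $m$ points with positive sign and the second in $d$ points with negative sign. With a suitable orientation, $\Pi(X)$ therefore has degree $d-m$.

Replacing a neighbourhood of each double point by an annulus preserves the orientation and the homology class, and raises the genus by one. The result is an embedded surface. Hence
\[
(d-1)(m-1)+\frac{d^2+m^2-Z}2\ge\frac{(d-m-1)(d-m-2)}2,
\]
which is $Z\le(4m+1)d-5m$.
\end{proof}

\end{document}
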